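\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bih}{Bih}

\title[Non-split supermanifolds over flag manifolds]{Non-split supermanifolds associated with the cotangent bundle of an arbitrary flag manifold}
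\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complex supermanifolds with retract $(M,\Om)$, where $M$ is any flag manifold and $\Om$ is its sheaf of holomorphic forms. For irreducible $M$, they all arise from closed $(1,1)$-forms by Onishchik's construction, with two exceptions. The flag manifolds of $\mathrm{SL}_n$ other than projective spaces carry one more parameter, and the three-dimensional quadric carries a family that was missed earlier. The proof rests on two facts about the tangent sheaf $\Th$ of $M$: the group $H^q(M,\Om^p\otimes\Th)$ vanishes unless $p=q$ or $p=q+1$, and the invariant classes are exactly the derivations of the cohomology ring of $M$. As an application, we show that for irreducible $M$ the only homogeneous non-split supermanifolds with this retract are Manin's supermanifolds of $\Pi$-symmetric flags.
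\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex supermanifold need not be isomorphic to its retract. Examples go back to Green \cite{Gr}, and most of Manin's flag supermanifolds \cite{Ma} are of this kind. A basic problem is therefore to list the supermanifolds with a prescribed retract. Every complex manifold $M$ supplies a natural retract, namely $(M,\Om)$, where $\Om$ is the sheaf of holomorphic forms.

Onishchik \cite{O} attached a supermanifold with retract $(M,\Om)$ to each closed $(1,1)$-form on $M$. He posed the problem of finding \emph{all} supermanifolds with this retract when $M$ is a flag manifold, and he treated the irreducible Hermitian symmetric spaces. For these spaces the bundles involved are completely reducible, so that Bott's theorem applies directly. For other flag manifolds this fails, and as far as we know the problem has remained open.

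In this paper we solve it for every flag manifold, products included (Theorems \ref{T:all} and \ref{T:irr}). Let $M$ be irreducible of dimension at least $2$, let $b$ be its second Betti number, and let $\Sigma$ be the finite group of components of its automorphism group. As a rule, Onishchik's construction gives all the non-split supermanifolds, and they are parametrized by $\CP^{b-1}/\Sigma$. If $M$ is a flag manifold of $\mathrm{SL}_n$ other than a projective space, the parameter space is $\CP^{b}/\Sigma$. If $M$ is the quadric $Q^3$, there are three non-split supermanifolds and, in addition, a one-parameter family of them. The last statement corrects \cite{O}, where a single one is listed.

The main work is to compute the cohomology of the sheaves $\Om^p\otimes\Th$ of vector-valued forms. We prove that $H^q(M,\Om^p\otimes\Th)=0$ unless $p-q$ is $0$ or $1$ (Theorem \ref{T:van}). This removes all higher obstructions. We then identify the invariant part of $H^q(M,\Om^{q+1}\otimes\Th)$ with the derivations of degree $2q$ of $H^\bullet(M,\C)$ (Theorem \ref{T:der}). The extra parameter for $\mathrm{SL}_n$ comes from the cubic invariant of the Weyl group. In the last section we find the homogeneous supermanifolds in our list and study the cohomology of their tangent sheaves. For $H^1$ the answer is made explicit only under an additional condition; outside it, we reduce the question to one differential.

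We start from Broer's vanishing theorem and use the Koszul complex as he does \cite{Bro}, \cite{Bri}. The passage along $\CP^1$-fibrations is Demazure's device \cite{De}. Related bundles on full flag manifolds were studied by Vilonen and Xue \cite{VX} and by Lachowska and Qi \cite{LQ}, who computed the cohomology of $\Om^1\otimes\Th$ and $\Om^2\otimes\Th$ for $\mathrm{SL}_3$. The differentials and derivations of the coinvariant algebra were described by Briggs \cite{Bg}; we reprove the little we need of this.

\section{Generalities about supermanifolds with retract $(M,\Om)$}

This section recalls known results. Proofs are in \cite[\S\S3, 4]{O}.

\subsection{The tangent sheaf of $(M,\Om)$}
Let $\cD=\bigoplus_{p\ge-1}\cD_p$ be the graded sheaf of derivations of $\Om$. A vector-valued form $\varphi$ defines the insertion $i(\varphi)$ and the Lie derivative $l(\varphi)=[i(\varphi),d]$. By Fr\"olicher and Nijenhuis \cite{FN},
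\begin{gather}
\cD_p=i(\Om^{p+1}\otimes\Th)\oplus l(\Om^p\otimes\Th),\label{FN1}\\
[l(\varphi),l(\psi)]=l([\varphi,\psi]),\qquad
[i(\varphi),l(\psi)]=l(i(\varphi)\psi)\pm i([\varphi,\psi]).\label{FN2}
\end{gather}
Here $[\varphi,\psi]$ is the FN-bracket, and $i(\varphi)\psi$ means that $i(\varphi)$ acts on the form part of $\psi$. The section $\id$ of $\Om^1\otimes\Th$ gives the grading derivation $\varepsilon=i(\id)$ and the differential $d=l(\id)$, which commutes with every $l(\psi)$.

\subsection{The classification theorem}
Let $\Aut\mathbf T^*$ be the group of automorphisms of the cotangent bundle, covering arbitrary elements of the group $\Bih M$ of biholomorphic transformations.

\begin{theorem}[\cite{Gr}, \cite{Ro}, {\cite[\S4]{O}}]\label{T:green}
Suppose that $H^1(M,\cD_{2p})=H^2(M,\cD_{2p})=0$ for all $p\ge2$. Then the isomorphism classes of supermanifolds with retract $(M,\Om)$ correspond bijectively to the orbits of $\Aut\mathbf T^*$ in $H^1(M,\cD_2)$. The split supermanifold corresponds to $0$.
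\end{theorem}

The supermanifold attached in \cite{O} to a closed $(1,1)$-form with class $z\in H^1(M,\Om^1)$ corresponds to $l(z\,\id)$.

\subsection{A spectral sequence}\label{ss:spec}
Let $(M,\cO)$ correspond to $\tau\in H^1(M,\cD_2)$, and let $\cT$ be its tangent sheaf. The natural filtration of $\cT$ gives a spectral sequence converging to $H^\bullet(M,\cT)$, with $E_2=H^\bullet(M,\cD)$. The differential $d_r$ sends the terms coming from $H^q(\cD_p)$ to those coming from $H^{q+1}(\cD_{p+r})$. It vanishes for odd $r$, and $d_2=\operatorname{ad}\tau$. A global section of $\cD_p$ lifts to a vector field on $(M,\cO)$ if and only if all the differentials kill it.

\section{Vector-valued forms on flag manifolds}

\subsection{Notation}
For the standard facts below, see \cite{Ak}, \cite{Bo}. In this section $G$ is a simply connected simple group of rank $r$, with maximal torus $T$, Borel subgroup $B$ and parabolic subgroup $P$, where $T\subset B\subset P\ne G$. The roots of $B$ are the negative ones. Put $M=G/P$ and $X=G/B$, and let $\pi\colon X\to M$ be the projection.

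Let $\Delta_+$ be the set of positive roots and $\rho$ their half-sum. We write $W$ and $W_P$ for the Weyl groups of $G$ and $P$, and $\succeq$ for the usual order on weights. Let $\delta$ be the highest root and $\delta_s$ the highest short root. If all roots have the same length, we call them short. If there are two lengths, $V$ denotes the irreducible module with highest weight $\delta_s$. For a $G$-module $N$, let $N[\mu]$ be its isotypic component of highest weight $\mu$.

A $P$-module and the corresponding homogeneous bundle are denoted by the same letter, and $L_\lambda$ is the line bundle on $X$ with weight $\lambda$. We have the dual exact sequences
\begin{equation}\label{taut}
0\to\fp\to\fg\to\Th\to0,\qquad 0\to\Om^1\to\fg^*\to\fp^*\to0 .
\end{equation}

The groups $H^q(M,\Om^p)$ vanish for $p\ne q$, and $G$ acts trivially on the ring $A=\bigoplus A_q$, where $A_q=H^q(M,\Om^q)=H^{2q}(M,\C)$. Let $S=\C[\ft]$ and $R=S^W=\C[f_1,\dots,f_r]$, with the $f_j$ homogeneous of non-decreasing degrees. By Borel's theorem, the cohomology ring of $X$ is $A_X=S/R_+S$, and $A=S^{W_P}/R_+S^{W_P}=A_X^{W_P}$.

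For a homogeneous bundle $E$ put
\[
\cH_k(M,E)=\bigoplus_{p-q=k}H^q(M,\Om^p\otimes E).
\]
We omit $M$ when no confusion can arise. These $A$-modules have the following properties.

\begin{enumerate}
\item[(a)] A short exact sequence of bundles gives a long exact sequence whose connecting maps lower $k$ by one. Since $\cH_\bullet(\fg)=A\otimes\fg$, the sequences \eqref{taut} give, for $\mu\ne\delta$,
\begin{equation}\label{shift}
\cH_k(\Th)[\mu]\simeq\cH_{k-1}(\fp)[\mu],\qquad
\cH_k(\fp^*)[\mu]\simeq\cH_{k-1}(\Om^1)[\mu].
\end{equation}
\item[(b)] By Serre duality, $\cH_k(E)^*\simeq\cH_{-k}(E^*)$.
\item[(c)] The pull-back $\cH_k(M,E)\to\cH_k(X,\pi^*E)$ is injective. To invert it, multiply by a class of fibre integral $1$ and integrate over the fibres. Hence $\cH_k(M,E)[\mu]=0$ whenever $\cH_k(X,L_\beta)[\mu]=0$ for all weights $\beta$ of $E$.
\end{enumerate}

\subsection{Consequences of the theorems of Bott and Broer}

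\begin{lemma}[Possible highest weights]\label{L:wt}
Suppose that $H^q(M,\Om^p\otimes E)[\mu]\ne0$. Then there are a weight $\beta$ of $E$ and an element $w\in W$ of length $q$ such that either $w^{-1}\beta\succ\mu$, or $w^{-1}\beta=\mu$ and $p=q$.
\end{lemma}

\begin{proof}
For $I\subset\Delta_+$ let $\langle I\rangle$ be the sum of the elements of $I$. Filter $\pi^*(\Om^p\otimes E)$ by line bundles. Bott's theorem gives $w(\mu+\rho)=\beta+\rho-\langle I\rangle$ with $|I|=p$ and $w$ of length $q$. The element $\rho-\langle I\rangle$ is half of a sum of all positive roots taken with signs, so $w^{-1}$ sends it to some $\rho-\langle I'\rangle$. Thus $\mu=w^{-1}\beta-\langle I'\rangle$. Here $I'$ is empty only if $I=\Delta_+\cap w(-\Delta_+)$, and then $p=q$.
\end{proof}

Suppose that all non-zero weights of $E$ are roots. Then only $\mu=0,\delta_s,\delta$ can occur, and the corresponding modules are self-dual. Moreover,
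\begin{equation}\label{diag}
\begin{aligned}
\cH_k(E)[\delta]&=0\quad\text{for }k\ne0,\\
\cH_k(E)[\delta_s]&=0\quad\text{for }k\ne0,\text{ if no weight of $E$ is a long root.}
\end{aligned}
\end{equation}

Let $a\in H^1(M,\Om^1\otimes\fp)$ be the class of the second extension in \eqref{taut}. The space $(S^p\fp^*\otimes E)^P$ consists of the equivariant polynomial maps $s\colon\fp\to E$ of degree $p$. Substituting $a$ into $s$ gives a class $s(a)\in H^p(M,\Om^p\otimes E)^G$. The $P$-conjugates of $\ft$ are dense in $\fp$, so $s$ is determined by $s|_\ft$, which takes its values in $E^T$.

\begin{lemma}[Characteristic classes]\label{L:kos}
If $\cH_k(E)=0$ for all $k<0$, then $\cH_0(E)^G$ is spanned by the classes $s(a)$. In particular, it vanishes if $E^T=0$.
\end{lemma}

\begin{proof}
The Koszul complex
\[
0\to\Om^p\to\Om^{p-1}\otimes\fg^*\to\dots\to S^p\fg^*\to S^p\fp^*\to0
\]
is exact, and its Yoneda class is a non-zero multiple of $a^p$. Tensor it with $E$ and split it into short exact sequences. Each of the connecting maps leading from $H^0(S^p\fp^*\otimes E)$ to $H^p(\Om^p\otimes E)$ is onto, because $H^{j+1}(\Om^j\otimes E)=0$ for all $j$. Now take invariants.
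\end{proof}

Broer's theorem (\cite{Bro}; see also \cite{Bri}) says that $\cH_k(X,L_\lambda)=0$ for $k<0$ if $\lambda$ is dominant. We need a substitute for the non-dominant roots.

\begin{lemma}[Line bundles of roots]\label{L:root}
Let $\beta$ be a root.
\begin{enumerate}
\item If $\beta>0$, then $\cH_k(X,L_\beta)^G=0$ for $k<0$.
\item $\cH_k(X,L_\beta)[\delta_s]=0$ for $|k|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root, $s$ its reflection, and $\varpi\colon X\to Y=G/P_\alpha$ the corresponding $\CP^1$-fibration. Let $\lambda$ be a root with $\langle\lambda,\alpha^\vee\rangle\ge1$. Denote by $F$ and $F'$ the irreducible $P_\alpha$-modules with the weights $\lambda,\dots,s\lambda$ and $\lambda-\alpha,\dots,s\lambda+\alpha$, respectively; $F'=0$ if $\langle\lambda,\alpha^\vee\rangle=1$. Then
\[
\varpi_*L_\lambda=R^1\varpi_*L_{s\lambda-\alpha}=F,\qquad
\varpi_*L_{\lambda-\alpha}=R^1\varpi_*L_{s\lambda}=F',
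\]
and the other direct images of these four bundles vanish. Tensoring
\[
0\to\varpi^*\Om_Y^p\to\Om_X^p\to\varpi^*\Om_Y^{p-1}\otimes L_{-\alpha}\to0
\]
with $L_\lambda$ and with $L_{s\lambda}$, we get exact sequences
\begin{gather*}
\cH_k(Y,F')\to\cH_k(Y,F)\to\cH_k(X,L_\lambda),\\
\cH_{k+1}(Y,F')\to\cH_k(X,L_{s\lambda})\to\cH_k(Y,F).
\end{gather*}
So the following rule holds in each isotypic component, for every integer $c$:
\begin{equation}\label{rule}
\cH_{\le c}(X,L_\lambda)=0\ \text{ and }\ \cH_{\le c+1}(Y,F')=0
\ \Longrightarrow\ \cH_{\le c}(X,L_{s\lambda})=0 .
\end{equation}

Every root is reached from the dominant root of the same length by steps $\lambda\mapsto s\lambda$, and a positive root is reached through positive roots. The weights of $F'$ are always short roots or zero. If $s\lambda>0$, they are positive short roots, and $F'=0$ if in addition $\lambda$ is short.

By Broer's theorem and Lemma \ref{L:kos}, $\cH_{\le0}(L_{\delta_s})^G=0$. Rule \eqref{rule} with $c=0$ gives $\cH_{\le0}(L_\beta)^G=0$ for every positive short root $\beta$. By (c), we then have $\cH_{\le0}(Y,F')^G=0$ in every step between positive long roots. So \eqref{rule} with $c=-1$, started at $\delta$, completes the proof of (1).

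For short roots, (2) follows from \eqref{diag}. For long roots we have $\cH_{\le-1}(Y,F')[\delta_s]=0$ in every step, again by \eqref{diag}. So \eqref{rule} with $c=-2$, started at $\delta$, gives (2) for $k\le-2$. The case $k\ge2$ follows by duality.
\end{proof}

\subsection{The vanishing theorem}
Lemma \ref{L:root}(1) does not apply to $\fp^*$, which has negative weights unless $P=B$. The next lemma gets around this.

\begin{lemma}[Reduction to $G/B$]\label{L:tr}
The natural map $\cH_k(M,\fp^*)\to\cH_k(X,\fb^*)$ is injective.
\end{lemma}

\begin{proof}
Let $e$ be the dimension of the fibres of $\pi$. The kernel of $\pi^*\fp^*\to\fb^*$ is the relative cotangent bundle $J$, of rank $e$. For a bundle $E$, let $\mathrm{at}_E\in H^1(\Om^1\otimes\operatorname{End}E)$ be its Atiyah class, normalized so that $\det(1+\mathrm{at}_E)$ is the total Chern class. It acts on $\cH_\bullet(E)$, and this action commutes with bundle maps and pull-backs. It is represented by a curvature matrix, whose entries commute with each other. So the Cayley--Hamilton theorem gives $\sum_j(-1)^jc_j(J)\,\mathrm{at}_J^{e-j}=0$.

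If $u$ lies in the kernel of our map, then $\pi^*u$ comes from $\cH_k(X,J)$. Hence
\[
\sum_{j=0}^e(-1)^jc_j(J)\,\pi^*\bigl(\mathrm{at}_{\fp^*}^{e-j}u\bigr)=0 .
\]
Integrate over the fibres. Only the term $j=e$ survives, and it equals $\chi(P/B)\,u$. As the Euler characteristic $\chi(P/B)=|W_P|$ is not zero, $u=0$.
\end{proof}

From now on we write
\[
U^q=H^q(M,\Om^q\otimes\Th),\qquad Z^q=H^q(M,\Om^{q+1}\otimes\Th).
\]

\begin{theorem}[Two diagonals]\label{T:van}
\ \begin{enumerate}
\item $H^q(M,\Om^p\otimes\Th)=0$ unless $p=q$ or $p=q+1$.
\item $U^q$ is a sum of copies of $\fg$ and $V$, and $Z^q$ is a sum of copies of $\C$ and $V$. If all roots have the same length, $V$ is to be omitted.
\item The product map $A_q\otimes\fg\to U^q[\delta]$ is onto. It is bijective unless $w\delta$ is a root of $\fp$ for some $w\in W$ of length $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{diag}, the module $\fg$ occurs in $\cH_k(\Th)$ and in $\cH_k(\fp)$ only for $k=0$. So \eqref{taut} gives an exact sequence
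\[
0\to H^q(M,\Om^q\otimes\fp)[\delta]\to A_q\otimes\fg\to U^q[\delta]\to0,
\]
and (3) follows from Lemma \ref{L:wt}.

Suppose that there are two root lengths. By Lemma \ref{L:root}(2) and (c), $V$ does not occur in $\cH_k(\Th)$ or in $\cH_k(\fp)$ for $|k|\ge2$. By \eqref{shift}, it does not occur in $\cH_{-1}(\Th)$ either.

It remains to consider the invariants. The weights of $\Th$ are positive roots, so $\cH_k(\Th)^G=0$ for $k<0$ by Lemma \ref{L:root}(1). We now know that $\cH_k(\Th)=0$ for $k<0$, and Lemma \ref{L:kos} gives $\cH_0(\Th)^G=0$. Let $k\ge2$. By \eqref{shift} and (b), $\cH_k(\Th)^G$ is dual to $\cH_{1-k}(M,\fp^*)^G$. By Lemma \ref{L:tr}, the latter embeds into $\cH_{1-k}(X,\fb^*)^G$. This space vanishes by Lemma \ref{L:root}(1), since the weights of $\fb^*$ are zero or positive roots.
\end{proof}

The root $s_\alpha\delta$ involves all simple roots with positive coefficients, unless $\alpha$ is an end vertex of the diagram $\mathsf A_r$ or the first vertex of $\mathsf C_r$. In these cases $s_\alpha\delta$ is a root of $\fp$ only when $M$ is a projective space. Therefore
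\begin{equation}\label{U1}
U^1[\delta]\simeq A_1\otimes\fg\quad\text{if $M$ is not a projective space.}
\end{equation}
For a projective space, $U^1=H^1(\operatorname{End}\Th)=0$, as is well known.

\subsection{Invariant classes and derivations of the cohomology ring}
For $\varphi\in Z^q$, the insertion $i(\varphi)$ is a derivation of $A$ that maps $A_j$ to $A_{j+q}$. Let $\Der_qA$ be the space of such derivations. Each gradient $\nabla f_j$ preserves $S^{W_P}$ and $R_+$, so it defines a derivation of $A$ of degree $\deg f_j-2$.

\begin{theorem}[The invariant part]\label{T:der}
The map $\varphi\mapsto i(\varphi)$ is an isomorphism $(Z^q)^G\to\Der_qA$. The $A$-module $\Der A$ is generated by $\nabla f_1,\dots,\nabla f_r$.
\end{theorem}

\begin{proof}
Let $K(\cdot)$ denote the module of K\"ahler differentials of an algebra. The derivation $\nu\colon\Om\to\Om\otimes\Om^1$ that kills functions and sends a $1$-form $\omega$ to $1\otimes\omega$ induces a derivation $A\to\cH_{-1}(\Om^1)^G$. This gives an $A$-linear map
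\[
\Phi_M\colon K(A)\to\cH_{-1}(M,\Om^1)^G,\qquad f\,dg\mapsto f\,\nu(g).
\]
By Poincar\'e duality, $K(A)^*=\Hom_A(K(A),A)=\Der A$. The class $i(\varphi)g$ is the contraction of $\varphi$ with $\nu(g)$. Hence the transpose of $\Phi_M$ is, up to signs, the map $\varphi\mapsto i(\varphi)$, and we must show that $\Phi_M$ is bijective. We will use Solomon's theorem \cite{So}, which gives $K(S)^{W_P}=K(S^{W_P})$.

\emph{Step 1: $\Phi_M$ is onto.} By Theorem \ref{T:van} and duality, $\cH_k(\Om^1)=0$ for $k<-1$. Hence $\cH_k(\fp^*)=0$ for $k<0$, by \eqref{taut}. By Lemma \ref{L:kos}, $\cH_0(\fp^*)^G$ is spanned by the classes $s(a)$, where $s$ is a $P$-invariant polynomial $1$-form on $\fp$. Restriction to $\ft$ embeds these forms into $K(S)^{W_P}=K(S^{W_P})$. Every element of $S^{W_P}$ extends to a $P$-invariant polynomial on $\fp$, by Chevalley's theorem for the Levi factor. So $s$ is a sum of forms $f\,dg$ with $f,g\in\C[\fp]^P$ homogeneous. The isomorphism $\cH_0(\fp^*)^G\to\cH_{-1}(\Om^1)^G$ of \eqref{shift} is the product with $a$. It sends $(f\,dg)(a)$ to a multiple of $f(a)\,\nu(g(a))$, which lies in the image of $\Phi_M$.

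\emph{Step 2: $\Phi_X$ is bijective.} On $X$ we have an exact sequence $0\to\Om^1\to\fb\to\ft\to0$, with $\ft$ a trivial bundle. By \eqref{shift}, duality and the equality $\cH_0(\Th)^G=0$, it yields the exact sequence
\[
0\to\cH_1(X,\Th)^G\to A_X\otimes\ft\to\cH_{-1}(X,\Om^1)^G\to0 .
\]
The outer terms are dual to each other, so each has dimension $r|W|/2$. By Step 1, it suffices to prove that $\dim K(A_X)\le r|W|/2$.

Regard the Jacobian matrix of $f_1,\dots,f_r$ as an endomorphism of the free $R$-module $S^r$. Its corank at the origin of $\operatorname{Spec}R$ is $\dim K(A_X)$, and the corank is at most the order of vanishing of the determinant. This determinant is the norm of the Jacobian, which is proportional to $\prod_{\beta>0}\beta$. So it is a constant multiple of $D^{|W|/2}$, where $D=\prod_{\beta>0}\beta^2\in R$.

Let $h$ be the Coxeter number. Then $\deg D=rh$, $\deg f_r=h$, and $\deg f_j<h$ for $j<r$. A Coxeter element has a regular eigenvector with eigenvalue $e^{2\pi\sqrt{-1}/h}$ \cite[Ch.~V, \S6]{Bou}. At this vector $f_1,\dots,f_{r-1}$ vanish and $D$ does not. So $D$ contains the monomial $f_r^r$ and vanishes at the origin to order at most $r$. This gives the bound.

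\emph{Step 3: $\Phi_M$ is injective.} We have $K(A_X)=K(S)/(R_+K(S)+\sum_jS\,df_j)$. Taking $W_P$-invariants and using Solomon's theorem, we get $K(A)=K(A_X)^{W_P}$. The restriction of $\Phi_X$ to $K(A)$ factors through $\Phi_M$, so Step 2 applies.

\emph{Step 4: generators.} Consider the map $A_X\otimes\ft^*\to A_X^r$ given by contraction with $\nabla f_1,\dots,\nabla f_r$. It is the transpose of the Jacobian matrix, so by Poincar\'e duality and Step 2 it has rank $r|W|/2$ over $\C$. It kills each $df_j$, because $df_j(\nabla f_k)\in R_+$. So it induces an injective map $K(A_X)\to A_X^r$, and by restriction an injective map $K(A)\to A^r$. The dual map $A^r\to\Der A$ is onto.
\end{proof}

\subsection{Covariants of small degree}
In this subsection there are two root lengths. The non-zero weights of $V$ are the short roots, each of multiplicity one. Choose weight vectors $v_\beta\in V$ and root vectors $e_\beta\in\fg$. A \emph{covariant} is a homogeneous $G$-equivariant polynomial map $\phi\colon\fg\to\Hom(V,\fg)$. For $x\in\ft$ the operator $\phi(x)$ commutes with $T$, so $\phi(x)v_\beta=\phi_\beta(x)e_\beta$ with $\phi_\beta\in S$. For $w\in W$ we have $\phi_{w\beta}\circ w=c\,\phi_\beta$, where the constant $c\ne0$ does not depend on $\phi$.

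For a short root $\beta$, let $\kappa_\beta$ be the product of the positive short roots $\gamma\ne\pm\beta$ such that the $\gamma$-string through $\beta$ contains a long root. It is prime to $\beta$. Its degree is $r-1$, $1$, $3$, $2$ for the types $\mathsf B_r$, $\mathsf C_r$, $\mathsf F_4$, $\mathsf G_2$, respectively.

\begin{lemma}\label{L:cov}
The polynomial $\phi_\beta$ is divisible by $\kappa_\beta$. If $\phi$ has degree $1$ or $2$ and $\phi_\beta=0$ for one $\beta$, then $\phi=0$.
\end{lemma}

\begin{proof}
If $x\in\ft$ and $\gamma(x)=0$, then $\phi(x)$ commutes with the subalgebra $\mathfrak{sl}_2$ of the root $\gamma$. Let $\gamma$ divide $\kappa_\beta$. Then $v_\beta$ and $e_\beta$ generate irreducible $\mathfrak{sl}_2$-modules of different dimensions, so $\phi_\beta(x)=0$. This proves the first assertion.

If one $\phi_\beta$ vanishes, then all of them do. For $v$ in the zero weight space $V_0$, consider the vector field $\xi_v(x)=\phi(x)v$ on $\ft$. If $\gamma(x)=0$, then $[e_\gamma,\xi_v(x)]=\phi(x)(e_\gamma v)=0$. So $\xi_v$ is tangent to all reflection hyperplanes. By Saito's theorem \cite[Ch.~6]{OT}, it is an $S$-linear combination of the $\nabla f_j$. As $W$ has no cubic invariant, $\xi_v(x)=\ell_v(x)\,x$, where $\ell_v$ is constant or linear.

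Suppose that $\ell_v$ is constant. The vectors $v=e_{-\gamma}v_\gamma$ span $V_0$, and for such $v$ the field $\xi_v$ vanishes on the hyperplane $\gamma=0$. So $\ell_v=0$. Suppose that $\ell_v$ is linear. The map $v\mapsto\ell_v$ is $W$-equivariant. The reflections in long roots act trivially on $V_0$ and have no common non-zero fixed vector in $\ft^*$. So again $\ell_v=0$. Thus $\phi|_\ft=0$, whence $\phi=0$.
\end{proof}

\subsection{The three cases}
From now on we choose $G$ locally isomorphic to the identity component of $\Bih M$. This is always possible, and it gives $U^0=\fg$. We also have $Z^0=\C\,\id$ (Ise \cite{Is}; see \cite[\S5]{O}). The group $\Sigma$ of components of $\Bih M$ is the group of symmetries of the Dynkin diagram that preserve the type of $P$.

For $M=\CP^1$ we have $Z^1=0$. For $\dim M\ge2$ we distinguish three cases.

\begin{itemize}
\item[I.] $M$ belongs neither to case II nor to case III.
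\item[II.] $G=\mathrm{SL}_n$, and $M$ is not a projective space.
\item[III.] $M$ is the quadric $Q^3\subset\CP^4$.
\end{itemize}

\begin{proposition}[The non-invariant part of $Z^1$]\label{P:noninv}
The group $G$ acts trivially on $Z^1$ in cases I and II. In case III, $Z^1\simeq\C\oplus V$, where $V=\C^5$.
\end{proposition}

\begin{proof}
Let $M=Q^3$. In the usual coordinates for $\mathsf B_2$, the bundles $\Om^2$ and $\Th$ are irreducible, with highest weights $(-2,1)$ and $(1,1)$. So $\Om^2\otimes\Th$ is the sum of the irreducible bundles with highest weights $(-1,2)$, $(-1,1)$ and $(-1,0)$. Adding $\rho=(\frac32,\frac12)$ gives $(\frac12,\frac52)$, $(\frac12,\frac32)$ and $(\frac12,\frac12)$. By Bott's theorem, $Z^1\simeq V\oplus\C$.

Let $M\ne Q^3$. By Theorem \ref{T:van}, we may assume that there are two root lengths, and we must prove that $Z^1[\delta_s]=0$. Put $N_j=H^0(M,S^j\fp^*\otimes\Th)$, so that $N_0=\fg$. Tensor the exact sequence
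\[
0\to\Om^2\to\textstyle\bigwedge^2\fg^*\to\fg^*\otimes\fp^*\to S^2\fp^*\to0
\]
with $\Th$. Since $H^1(M,\Th)=0$, we see that $Z^1$ is the middle homology of the complex
\begin{equation}\label{cx}
\textstyle\bigwedge^2\fg^*\otimes\fg\to\fg^*\otimes N_1\to N_2 .
\end{equation}
Similarly, the sequence $\fg^*\otimes\fg\to N_1\to U^1\to0$ is exact. The connecting map identifies $\mathfrak z=(\fp^*)^P$ with $A_1$. So Theorem \ref{T:van} shows that $N_1$ is the direct sum of the image of $(\fg^*\oplus\mathfrak z)\otimes\fg$ and of a submodule $C$ which is a multiple of $V$.

The multiplicity of an irreducible module in its tensor product with $\fg$ is the number of non-zero labels of its highest weight \cite{PRV}. As $\delta_s$ is a fundamental weight, $\Hom_G(V,\fg^*\otimes V)$ is spanned by the action of $\fg$ on $V$. Therefore, modulo boundaries, a $G$-map from $V$ to the middle term of \eqref{cx} is given by three data:
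\begin{itemize}
\item a quadratic covariant $\phi$;
\item a sum $\sum_jz_j\otimes\psi^j$, with $z_j\in\mathfrak z$ and linear covariants $\psi^j$;
\item a $G$-map $\sigma\colon V\to C$.
\end{itemize}
We regard $\sigma$ as a $P$-equivariant linear map $\fp\to\Hom(V,\fg/\fp)$. The cycle condition then reads
\[
\phi(x)v+\sum_jz_j(x)\,\psi^j(x)v+\sigma(x)(x\cdot v)\equiv0\pmod\fp
\qquad(x\in\fp,\ v\in V).
\]
The map $\sigma$ is determined by the linear functions $\sigma_\beta$ on $\ft$ given by $\sigma(x)v_\beta\equiv\sigma_\beta(x)e_\beta$, where $\beta$ runs over the short roots of $\fg/\fp$. The root $\delta_s$ is always among them. For all these $\beta$ we get
\begin{equation}\label{cyc}
\phi_\beta+\sum_jz_j\psi^j_\beta+\beta\,\sigma_\beta=0 .
\end{equation}

Suppose that $\deg\kappa_\beta\ge2$. By Lemma \ref{L:cov}, all $\psi^j$ vanish. Then $\phi_\beta$ is divisible by $\beta\kappa_\beta$, which has degree at least $3$. So $\phi=0$, and then $\sigma=0$.

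There remains the type $\mathsf C_r$, $r\ge2$, where $\deg\kappa_\beta=1$. Realize $V$ as the space of self-adjoint traceless operators on $\C^{2r}$. Then $\psi(x)v=xv+vx$ is a non-zero linear covariant. By Lemma \ref{L:cov}, it spans all linear covariants, and $\psi_\beta$ is a non-zero multiple of $\kappa_\beta$. Hence $\sum z_j\otimes\psi^j=z\otimes\psi$ for some $z\in\mathfrak z$. The quotient $\phi_\beta/\psi_\beta$ is a linear function invariant under the stabilizer of $\beta$ in $W$. So it equals $c\beta$, with $c\in\C$ independent of $\beta$. Now \eqref{cyc} becomes
\[
(c\beta+z)\,\psi_\beta+\beta\,\sigma_\beta=0 .
\]
Thus $z$ is a multiple of every short root of $\fg/\fp$. Since $M\ne Q^3$, there are at least two such roots, so $z=0$. Then $\sigma\equiv-c\psi$ takes its values in the image of $\fg^*\otimes\fg$, which meets $C$ in zero. Hence $\sigma=0$ and $c=0$, and $\phi=0$ by Lemma \ref{L:cov}.
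\end{proof}

\begin{proposition}[The group $Z^1$]\label{P:Z1}
Let $\dim M\ge2$. The map $z\mapsto z\,\id$ embeds $A_1$ into $Z^1$, and
\[
Z^1=\begin{cases}
A_1\,\id&\text{in case I},\\
A_1\,\id\oplus\C\eta&\text{in case II},\\
A_1\,\id\oplus V&\text{in case III}.
\end{cases}
\]
In case II, $\C\eta$ is the space of all $\zeta\in Z^1$ such that $i(y)\zeta=0$ for every $y\in\fg$. The non-trivial element of $\Sigma$, if there is one, sends $\eta$ to $-\eta$.
\end{proposition}

\begin{proof}
The class $z\,\id$ acts on $A$ as the derivation $z\varepsilon$, which is multiplication by $z$ on $A_1$. By the hard Lefschetz theorem, it is non-zero for $z\ne0$. Since $\nabla f_1$ is proportional to $\varepsilon$, Theorem \ref{T:der} shows that $\Der_1A$ is spanned by $A_1\varepsilon$ and the gradients of the cubic invariants. A cubic invariant exists only for $G=\mathrm{SL}_n$, $n\ge3$, and it is then unique up to a factor. For a projective space, $\dim\Der_1A=1$. Together with Proposition \ref{P:noninv}, this settles cases I and III.

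In case II write $\ft=\{x\in\C^n\mid\sum x_j=0\}$. The group $W_P$ is given by a partition of $\{1,\dots,n\}$ into blocks. For a set $I$ of indices put $p_I=\sum_{j\in I}x_j$ and $q_I=\sum_{j\in I}x_j^2$, and let $I'$ be the complement of $I$. The gradient of $\frac13\sum x_j^3$ sends $p_I$ to $q_I$ modulo $R_+$. Suppose that this gradient equals $z\varepsilon$ on $A$. Then for every block $I$ there is a constant $c_I$ such that
\[
q_I-z\,p_I=c_I(q_I+q_{I'})\quad\text{on }\ft .
\]
The hyperplane $p_I=0$ is the direct sum of two spaces of dimensions $|I|-1$ and $|I'|-1$, on which $q_I$ and $q_{I'}$, respectively, are non-degenerate. So $|I|=1$ or $|I'|=1$. As $M$ is not a projective space, all blocks are singletons, and $c_I=0$. Then $x_j^2=zx_j$ for all $j$, which is impossible. Hence $A_1\,\id$ has codimension one in $Z^1$.

For $y\in\fg$ we have $i(y)z\in H^1(M,\Om^0)=0$, so that
\begin{equation}\label{contr}
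i(y)(z\,\id)=\pm zy .
\end{equation}
By \eqref{U1}, the map $Z^1\to\Hom_G(\fg,U^1)\simeq A_1$ that sends $\zeta$ to $y\mapsto i(y)\zeta$ is therefore bijective on $A_1\,\id$. Its kernel is a complementary line $\C\eta$, stable under $\Bih M$. The non-trivial diagram symmetry changes the sign of the cubic invariant, so it acts by $-1$ on $Z^1/A_1\,\id\simeq\C\eta$.
\end{proof}

For $M=\CP^n$, $n\ge2$, we let $\eta$ be a generator of $Z^1$. It also satisfies $i(y)\eta=0$, because $U^1=0$.

\section{Classification of non-split supermanifolds}

\subsection{Arbitrary flag manifolds}
Any flag manifold is a product $M=M_1\times\dots\times M_m$ of \emph{irreducible} ones, that is, of flag manifolds of simple groups. Let $\id_j$ be the projection of $\Th$ onto the tangent sheaf of $M_j$. We keep the notation $U^q$, $Z^q$ for $M$.

\begin{theorem}[The classification]\label{T:all}
Let $M=M_1\times\dots\times M_m$ be any flag manifold. The isomorphism classes of supermanifolds with retract $(M,\Om)$ correspond bijectively to the orbits of the group $(\C^\times)^m\rtimes\Bih M$ in the space
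\[
Z^1(M)=\bigoplus_jZ^1(M_j)\ \oplus\ \bigoplus_{j\ne k}H^2(M_k,\C)\,\id_j .
\]
Here $Z^1(\CP^1)=0$, and the other $Z^1(M_j)$ are given by Proposition \ref{P:Z1}. The group $\Bih M$ acts in the natural way. The element $(t_1,\dots,t_m)$ acts on $Z^1(M_j)$ by $t_j^2$ and on $H^2(M_k,\C)\,\id_j$ by $t_jt_k$. The split supermanifold corresponds to $0$.
\end{theorem}

\begin{proof}
By the K\"unneth formula,
\[
\cH_k(M,\Th)=\bigoplus_j\cH_k(M_j,\Th)\otimes\bigotimes_{j'\ne j}H^\bullet(M_{j'},\C).
\]
So Theorem \ref{T:van}(1) holds for $M$. The same formula gives the stated decomposition of $Z^1(M)$, as well as $Z^0(M)=\bigoplus_j\C\,\id_j$. The latter shows that $\Aut\mathbf T^*=(\C^\times)^m\rtimes\Bih M$.

By \eqref{FN1}, we have $H^1(\cD_{2p})=H^2(\cD_{2p})=0$ for $p\ge2$, and $H^1(\cD_2)=l(Z^1)$. So Theorem \ref{T:green} applies. The inverse of $l\colon Z^1\to H^1(\cD_2)$ is induced by the map $\cD_2\to\Om^2\otimes\Th$ that restricts a derivation to functions. This map is equivariant if $(\C^\times)^m$ acts on the factor $\Om^2$ only. This gives the stated weights.
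\end{proof}

We call $\zeta\in Z^1(M)$ the \emph{class} of the corresponding supermanifold.

\subsection{Irreducible flag manifolds}

\begin{theorem}\label{T:irr}
Let $M$ be an irreducible flag manifold with $\dim M\ge2$, and let $b=\dim H^2(M,\C)$. Up to isomorphism, the non-split supermanifolds with retract $(M,\Om)$ are the following.
\begin{enumerate}
\item[I.] They have the classes $z\,\id$, so that all of them come from closed $(1,1)$-forms. They are parametrized by $\CP^{b-1}/\Sigma$. In particular, there is exactly one if $b=1$.
\item[II.] They have the classes $z\,\id+c\eta$ and are parametrized by $\CP^b/\Sigma$. The non-trivial element $\varsigma\in\Sigma$, if there is one, acts by $(z:c)\mapsto(\varsigma z:-c)$.
\item[III.] They have the classes $(c,v)\in\C\oplus\C^5$. Let $(\,,)$ be the invariant quadratic form on $\C^5$, and fix an isotropic vector $v_0\ne0$. There are three supermanifolds with the classes $(1,0)$, $(1,v_0)$, $(0,v_0)$, and one more for each value $c^2/(v,v)\in\C$, where $(v,v)\ne0$.
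\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:all}, we need the orbits of $\Bih M$ in the projective space of $Z^1$. In cases I and II the identity component acts trivially, and Proposition \ref{P:Z1} gives the answer. In case III, $\Bih M=\mathrm{SO}_5$. This group is transitive on the non-zero vectors with any given value of $(v,v)$, and the list follows.
\end{proof}

\begin{example}
The manifold of full flags in $\C^n$, $n\ge3$, carries the family $\CP^{n-1}/\mathbb Z_2$, and $E_8/B$ carries the family $\CP^7$. Each adjoint variety of a group not of type $\mathsf A$ carries exactly one non-split supermanifold with retract $(M,\Om)$.
\end{example}

\begin{remark}
For irreducible Hermitian symmetric spaces other than $Q^3$, Theorem \ref{T:irr} agrees with the classification in \cite[\S5]{O}. For $Q^3$, the weight $\lambda=(-1,2)$ is discarded there because its product with the root $(1,0)$ is negative. However, Bott's theorem involves the product with $\lambda+\rho$, and this product is positive.
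\end{remark}

\section{Vector fields and the supermanifolds of $\Pi$-symmetric flags}

\subsection{Vector fields}
Let $(M,\cO)$ have the class $\zeta$, and let $\fv=H^0(M,\cT)$. By \eqref{FN1} and Theorem \ref{T:van}, the only non-zero groups $H^q(\cD_p)$ are
\[
H^q(\cD_{q-1})=i(U^q),\quad H^q(\cD_q)=l(U^q)\oplus i(Z^q),\quad H^q(\cD_{q+1})=l(Z^q).
\]
The differential $d_r$ of Subsection \ref{ss:spec} raises $p-q$ by $r-1$, so $d_r=0$ for $r\ge3$. Thus, for every flag manifold, \emph{the graded space associated with $H^\bullet(M,\cT)$ is the cohomology of $d_2=\operatorname{ad}l(\zeta)$}. If $\zeta$ is $G$-invariant, then $d_2$ is equivariant, and \eqref{FN2} gives, for $y\in\fg$,
\begin{equation}\label{d2}
d_2\,i(y)=\pm l(i(y)\zeta),\qquad d_2\,l(y)=0,\qquad d_2\,\varepsilon=-2l(\zeta),\qquad d_2\,d=0 .
\end{equation}

\begin{proposition}\label{P:vf}
Let $M$ be irreducible and let $\zeta\ne0$ be invariant; invariance is automatic unless $M=Q^3$. Then $\fv_{\bar0}\simeq\fg$. The $\fg$-module $\fv_{\bar1}$ is $\fg\oplus\C$ if $G=\mathrm{SL}_n$ and $\zeta\in\C\eta$, and it is $\C$ otherwise.
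\end{proposition}

\begin{proof}
We have $H^0(\cD)=i(\fg)\oplus l(\fg)\oplus\C\varepsilon\oplus\C d$. Apply \eqref{d2}. By \eqref{U1}, \eqref{contr} and Proposition \ref{P:Z1}, the equivariant map $y\mapsto i(y)\zeta$ is zero if $G=\mathrm{SL}_n$ and $\zeta\in\C\eta$, and it is injective otherwise.
\end{proof}

\subsection{Homogeneous supermanifolds}
Recall that $(M,\cO)$ is \emph{homogeneous} if the values of its vector fields span the tangent superspace at each point. For a flag manifold $M$ of $\mathrm{SL}_n$, let $\Pi M$ be Manin's supermanifold of $\Pi$-symmetric flags of the same type \cite{Ma}. The queer Lie superalgebra $\mathfrak q_n$ acts on it transitively; see \cite{Vi} for its vector fields. The odd part of its isotropy representation is $\fg/\fp$, so its retract is $(M,\Om)$.

\begin{theorem}[Homogeneous supermanifolds]\label{T:hom}
For $n\ge3$, the class of $\Pi M$ is a non-zero multiple of $\eta$. If $M=M_1\times\dots\times M_m$ is any flag manifold, then a supermanifold with retract $(M,\Om)$ is homogeneous if and only if it is a product of factors of the form $(M_j,\Om)$ or $\Pi M_j$.
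\end{theorem}

\begin{proof}
Such products are clearly homogeneous. Conversely, let $(M,\cO)$ be homogeneous, with the class $\zeta=\sum\zeta_j+\sum z_{jk}\,\id_j$ as in Theorem \ref{T:all}. Write $\fg=\bigoplus\fg_j$.

The degree zero term of an even vector field has the form $l(y)+\sum c_j\,i(\id_j)$ and is killed by $d_2$. Suppose that $M_j=Q^3$ and that $\zeta_j$ has a component $v\ne0$ in $V$. Then $y\cdot v\in\C v$, so $y$ is tangent to the hypersurface defined by $v$. This contradicts homogeneity. Hence $\zeta$ is invariant.

The $y\in\fg$ for which $i(y)$ lifts to $(M,\cO)$ now form an ideal. By homogeneity, this ideal acts transitively on $M$, so it is all of $\fg$. By \eqref{d2} and \eqref{contr}, for all $y\in\fg_j$ we have
\[
0=i(y)\zeta=i(y)\zeta_j\pm\sum_{k\ne j}z_{jk}\,y .
\]
The terms lie in different K\"unneth summands. So all $z_{jk}$ vanish, and each $\zeta_j$ is zero or a multiple of the class $\eta$ of $M_j$.

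It remains to check that $\Pi M$ is non-split for $n\ge3$. If it were split, $\mathfrak q_n$ would map to $H^0(\cD)=i(\fg)\oplus l(\fg)\oplus\C\varepsilon\oplus\C d$. The even subalgebra $\mathfrak{sl}_n$ would go onto $l(\fg)$. The odd traceless matrices would go into $[l(\fg),i(\fg)\oplus\C d]=i(\fg)$, which is commutative. This is impossible, because for $n\ge3$ the span of the brackets of these odd matrices contains $\mathfrak{sl}_n$. So the class of $\Pi M$ is a non-zero multiple of $\eta$. By Theorem \ref{T:all}, a supermanifold with the class $\sum\zeta_j$ is then a product of the stated form.
\end{proof}

In particular, in case II the supermanifold $\Pi M$ is the only homogeneous member of the $b$-dimensional family of Theorem \ref{T:irr}. For Grassmannians this is due to Onishchik \cite[\S6]{O}.

\subsection{The first cohomology of the tangent sheaf}
For an irreducible $M$ consider the following condition:
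\begin{equation}\label{star}
w\beta\text{ is not a root of }\fp\text{ for any root }\beta\succeq\delta_s\text{ and any }w\text{ of length}\le2 .
\end{equation}
It holds whenever $b\ge3$, since $w$ changes at most two coefficients of $\beta$. It also holds for all flag manifolds of $E_6$, $E_7$, $E_8$, where the roots $w\delta$ in question involve every simple root.

\begin{theorem}\label{T:H1}
Let $G$ be simple of rank at least $3$ and not of type $\mathsf A$, and suppose that \eqref{star} holds. For any non-split supermanifold with retract $(M,\Om)$ we have, as $\fg$-modules,
\[
H^1(M,\cT_{\bar0})\simeq\C^{\,b-1},\qquad H^1(M,\cT_{\bar1})\simeq\fg^{\oplus(b-1)} .
\]
\end{theorem}

\begin{proof}
We are in case I, so $\zeta=z\,\id$ with $z\ne0$. By Lemma \ref{L:wt} and \eqref{star}, $G$ acts trivially on $H^q(\Om^p\otimes\fp)$ for $q\le2$. So \eqref{shift} and Theorem \ref{T:van} give $U^1=A_1\otimes\fg$ and $U^2[\delta]=A_2\otimes\fg$.

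In degrees $2$ and $3$, the ideal $R_+S$ is generated by the quadratic form $f_1$, which is irreducible because $r\ge3$. So a product of two or three non-zero elements of $A_1$ is non-zero.

Let $0\ne z'\in A_1$ and $0\ne y\in\fg$. By \eqref{FN2} and \eqref{contr}, the $l$-components of $d_2\,i(z'y)$ and $d_2\,i(z'\id)$ are $\pm l(zz'y)$ and $\pm2\,l(zz'\,\id)$. Both are non-zero; for the second, apply the derivation $zz'\varepsilon$ to $A_1$. As $d_2$ is equivariant, it is injective on $i(U^1)$ and on $i(Z^1)$. It vanishes on $l(U^1)$, because $Z^2$ contains no copy of $\fg$. It vanishes on $l(Z^1)$, because $H^2(\cD_4)=0$.

By \eqref{d2}, the image of $d_2$ in $H^1(\cD)$ is $l(z\otimes\fg)\oplus\C\,l(\zeta)$. What remains is the even space $Z^1/\C\zeta$ and the odd space $(A_1/\C z)\otimes\fg$.
\end{proof}

\begin{remark}
For $b=1$, Theorem \ref{T:H1} gives $H^1(M,\cT)=0$. This applies to the Hermitian symmetric spaces of $E_6$ and $E_7$, for which \cite[\S5]{O} states $H^1(M,\cT)\simeq\fg$. That computation uses the equality $H^2(M,\Om^2\otimes\Th)=0$, which fails for these spaces by Theorem \ref{T:van}(3). In type $\mathsf A$, and when \eqref{star} fails, we have not evaluated $d_2$ on $H^1(\cD)$.
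\end{remark}

\end{document}
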